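\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lcm}{\operatorname{lcm}}

\title{Exact-Regenerating MDS Codes that Attain Every Integer Point of the Cut-Set Region via a Tensor-Product Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A minimum storage regenerating (MSR) code stores $\alpha$ symbols at each of $n$ nodes, lets any $k$ nodes recover the data, and regenerates a failed node from any $d$ helpers at the cut-set bound. The product-matrix codes of Rashmi, Shah and Kumar show that, for a single value $d\ge 2k-2$, the only constraint on $\alpha$ is divisibility by $d-k+1$.

In this paper, we show that for large $\alpha$ the cut-set bound is the only constraint of any kind. For all $n>k\ge2$ and every integer $\alpha\ge C^kn^{15}$, where $C$ is an absolute constant, there is one linear MDS code that regenerates any node exactly under every integer download pattern that the cut-set bound allows. The helpers may be of any number and may send unequal amounts. The exponential dependence on $k$ is unavoidable.

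It follows that the least sub-packetization of a code that is MSR for all $d$ simultaneously is exactly $\lcm(1,\ldots,n-k)$ once $n$ exceeds a constant multiple of $k$. The codes are obtained by a generic choice of parameters over a large finite field.
\end{abstract}

\section{Introduction}

In a distributed storage system, a file is spread over $n$ nodes so that it survives the loss of some of them. An $(n,k,\alpha)$ \emph{MDS code} stores $k\alpha$ symbols of a finite field, $\alpha$ to a node, in such a way that any $k$ nodes suffice for \emph{data-reconstruction}. The number $\alpha$ is the \emph{sub-packetization}. All codes and repair operations in this paper are linear.

\subsection{Regenerating Codes and the Cut-Set Region}

When a node $f$ fails, its contents must be rebuilt from the survivors. This is called \emph{exact-regeneration}. A \emph{download vector} $\underline\beta=(\beta_h)_{h\ne f}$ of non-negative integers is \emph{attained} by a code if $f$ can be regenerated with each node $h$ sending at most $\beta_h$ symbols.

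The contents of $f$ are independent of those of any $k-1$ other nodes. An attained vector therefore obeys the cut-set bound \cite{Dimakis,PatraBarg}:
\begin{equation}\label{eq:cut}
\sum_{h\notin A\cup\{f\}}\beta_h\ \ge\ \alpha\qquad\text{for every set $A$ of $k-1$ surviving nodes.}
\end{equation}
We call a download vector \emph{admissible} if it satisfies \eqref{eq:cut}.

\subsection{Sets of Repair Degrees}

A code is \emph{MSR for the repair degree $d$}, where $k\le d<n$, if any node can be regenerated from any $d$ helpers that send $\alpha/(d-k+1)$ symbols each. For a set $D$ of repair degrees, let $\alpha^*(n,k,D)$ be the least sub-packetization of a code, over any finite field, that is MSR for every $d\in D$. Since helpers send whole symbols, $\alpha^*(n,k,D)$ is a multiple of
\[
L(D)=\lcm\{d-k+1: d\in D\}.
\]

\subsection{Results of the Present Paper}

\paragraph*{Background} The MSR theorem of \cite{RSK} gives $\alpha^*=L(D)$ when $D=\{d\}$ and $d\ge2k-2$. It has three restrictions: the degree must be large, there is only one degree, and all helpers send equal amounts. The known codes for an arbitrary set $D$ have sub-packetization $L(D)^{\Theta(n)}$; see Section~\ref{sec:prior}.

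\paragraph*{Results} We remove all three restrictions for every sufficiently large $\alpha$, with no divisibility hypothesis.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $n>k\ge2$, and let $\alpha$ be any integer with $\alpha\ge C^kn^{15}$. Over some finite field, of any prescribed characteristic, there is an $(n,k,\alpha)$ MDS code that attains every admissible download vector for every failed node.
\end{thm}

\begin{cor}\label{cor:main}
Let $n>k\ge 2$.
\begin{enumerate}
\item The code of Theorem~\ref{thm:main} regenerates any node from any $d\ge k$ helpers with total download
\[
\alpha+(k-1)\left\lceil\frac{\alpha}{d-k+1}\right\rceil,
\]
and no $(n,k,\alpha)$ MDS code uses less.
\item For every set $D$ of repair degrees, $L(D)\le\alpha^*(n,k,D)<L(D)+C^kn^{15}$. If $L(D)\ge C^kn^{15}$, then $\alpha^*(n,k,D)=L(D)$.
\item There is an absolute constant $C'$ such that, for all $n\ge C'k$,
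\[
\alpha^*\bigl(n,k,\{k,\ldots,n-1\}\bigr)=\lcm(1,2,\ldots,n-k).
\]
This equality fails when $2\le n-k\le(k-1)/8$.
\end{enumerate}
\end{cor}

Unlike the codes of \cite{RSK}, ours are not explicit and need a large field. We have not tried to optimize $C$ or the exponent $15$.

Section~\ref{sec:prior} reviews earlier work. Section~\ref{sec:frame} sets up the tensor-product framework, and Section~\ref{sec:code} defines the code. Exact-regeneration is proved in Section~\ref{sec:regen}. Section~\ref{sec:analysis} proves Corollary~\ref{cor:main} and discusses what remains open, and Section~\ref{sec:concl} concludes. Two auxiliary lemmas are proved in the appendices.

\section{Prior Work}\label{sec:prior}

Regenerating codes and the cut-set bound were introduced in \cite{Dimakis}. The product-matrix construction \cite{RSK} gives MSR codes with $\alpha=d-k+1$ for all $d\ge2k-2$ and all $n$. Linear codes with this value of $\alpha$ do not exist when $k<d<2k-3$ \cite{SRKR}.

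For any single degree, with $s=d-k+1$, explicit codes with $\alpha=s^{\lceil n/(s+1)\rceil}$ are given in \cite{LWHY}. Duursma and Wang \cite{DW} extended the product-matrix codes below $d=2k-2$ by means of symmetric powers, with $\alpha$ independent of $n$. Their repair scheme depends on a determinant that they checked by computer in finitely many cases. Two infinite families were later settled in \cite{WangEtAl}.

Alrabiah and Guruswami \cite[Theorem~1]{AG} proved that a linear MSR code with $d=n-1$ and $r=n-k\ge2$ has $\alpha\ge(r^2/(r^2-r+1))^{(k-1)/2}$. Restricting a code to $k+2$ of its nodes shows that every code that is MSR for $d=k+1$ has
\begin{equation}\label{eq:AG}
\alpha\ge(4/3)^{(k-1)/2}.
\end{equation}

Several repair degrees were first handled asymptotically, in \cite{Cadambe}. Ye and Barg \cite{YeBarg} gave explicit codes for every $D$ with $\alpha=L(D)^n$, and the exponent was reduced in \cite{LLT}. The closest result to ours is that of Mahdaviani, Mohajer and Khisti \cite{MMK}, who achieve $\alpha=L(D)$ for the special sets $D=\{2(k-1),3(k-1),\ldots,(\delta+1)(k-1)\}$.

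Unequal downloads were studied under functional repair in \cite{Flex}. Patra and Barg \cite{PatraBarg} obtain exact repair by stacking MSR codes, with the multiset of download amounts fixed when the code is designed.

We borrow the following ideas. Shortening comes from \cite{RSK}. Tensoring with a symmetric power, and the interpolation argument in Lemma~\ref{lem:block}, come from \cite{DW}, although our repair scheme is different. The splitting of a download vector into uniform rounds underlies the stacking in \cite{PatraBarg}. The proof of Lemma~\ref{lem:fill} is in the spirit of the augmenting sequences used to compute non-commutative rank \cite{IQS}.

\section{The Tensor-Product Framework}\label{sec:frame}

We work over the algebraic closure $\F$ of a finite prime field. A property holds \emph{generically} if it holds on a non-empty Zariski-open subset of an irreducible parameter space. Finitely many generic properties can be met simultaneously. The resulting code and its repair schemes involve finitely many elements of $\F$, so they are defined over a finite field.

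\subsection{Configurations}

A \emph{configuration} is a vector space $M$ with one subspace $W_h$ for each node $h$. We write $W_B=\sum_{h\in B}W_h$. The configuration is \emph{$t$-MDS} if $M$ is the direct sum of any $t$ of the $W_h$.

A $k$-MDS configuration defines an MDS code. The message is a linear functional on $M$, and node $h$ stores its restriction to $W_h$. If each helper $h$ sends the restriction to a subspace $R_h\subseteq W_h$, then $f$ is regenerated provided that $W_f\subseteq\sum_hR_h$.

The \emph{projections} of a $t$-MDS configuration are the projections onto $W_h$ along $W_{A\setminus\{h\}}$, where $|A|=t$ and $h\in A$. A vector \emph{generates} the configuration if it lies in no proper subspace that is invariant under all the projections.

\subsection{Blocks and Chains}

Let $\Gamma^u(P)$ be the space of symmetric tensors in $P^{\otimes u}$. It is dual to the space of homogeneous polynomials of degree $u$ on $P$. We abbreviate $y^{\otimes u}$ to $y^u$.

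Let $1\le a<b$ and $m\ge1$, where either $m=1$ or $b=a+1$. A \emph{block of shape $(a,b,m)$} consists of a space $P$ of dimension $(a+1)m$ and subspaces $L_h$ of codimension $m$ in \emph{general position}. This means that $P\to\bigoplus_{h\in B}P/L_h$ is an isomorphism whenever $|B|=a+1$. We call $m$ the \emph{multiplicity}. The configuration of the block is
\[
Y=\Gamma^{b-a}(P),\qquad Y_h=\Gamma^{b-a}(L_h),\qquad
\dim Y=m\binom ba,\qquad \dim Y_h=m\binom{b-1}{a-1}.
\]
Put $L(B)=\bigcap_{h\in B}L_h$. When $m=1$ and $|B|=a$, let $y_B$ span the line $L(B)$.

If $a\ge2$, the \emph{restriction} of the block at $f$ consists of the space $L_f$ and its subspaces $L_h\cap L_f$, $h\ne f$. It is a block of shape $(a-1,b-1,m)$.

\begin{lem}\label{lem:block}
If $(M,W_h)$ is $a$-MDS and $(Y,Y_h)$ comes from a block of shape $(a,b,m)$, then $(M\otimes Y,\,W_h\otimes Y_h)$ is $b$-MDS.
\end{lem}
\begin{IEEEproof}
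Fix a set $A$ of $b$ nodes, and put $Y(B)=\Gamma^{b-a}(L(B))$ for each $a$-subset $B$ of $A$. These subspaces span $Y$. For $b=a+1$ this is immediate from general position. For $m=1$, let $\ell_h$ be a linear form with kernel $L_h$. The polynomial $\prod_{h\in A\setminus B}\ell_h$ vanishes at $y_{B'}$ exactly when $B'\ne B$, so the $\binom ba$ tensors $y_B^{b-a}$ are independent.

Now $M\otimes Y(B)=\sum_{h\in B}W_h\otimes Y(B)\subseteq\sum_{h\in A}W_h\otimes Y_h$. Hence the nodes of $A$ span $M\otimes Y$, and the sum is direct by a dimension count.
\end{IEEEproof}

A \emph{chain from $1$ to $t$} is a sequence of blocks of shapes $(a_{i-1},a_i,m_i)$, where $1=a_0<a_1<\cdots$ ends at $t$. By Lemma~\ref{lem:block}, the tensor product of their configurations is $t$-MDS. The empty chain gives the $1$-MDS configuration $\F$.

\subsection{Filling a Tensor Product}

The next lemma is what removes divisibility conditions. It lets us trade a few large subspaces for many single vectors.

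\begin{lem}[Filling]\label{lem:fill}
Let $(Z,Z_h)_{h\in H}$ be $\mu$-MDS, with $\dim Z_h=g_0$ and $\dim Z=\nu=\mu g_0$. Let $x,p,\delta\ge0$ be integers such that
\[
|H|\,x=\mu p-\delta\qquad\text{and}\qquad q\le x\le p-q,\quad\text{where } q=\delta g_0\nu .
\]
Let $z_1,\ldots,z_{\delta g_0}$ be vectors, each of which generates the configuration. Then there are $x$-dimensional subspaces $G_h\subseteq\F^p$, and vectors $v_i\in\F^p$ supported on the first $q$ coordinates, such that
\[
\F^p\otimes Z=\bigoplus_{h\in H}G_h\otimes Z_h\ \oplus\ \bigoplus_{i}\langle v_i\otimes z_i\rangle .
\]
\end{lem}
\begin{IEEEproof}
Call a subspace $v\otimes Z_h$ a \emph{slot} of node $h$. We build a direct sum $S\subseteq\F^c\otimes Z$, increasing $c$ as we go. Start with $c=\delta$. For each $a\le\delta$, take the slots $e_a\otimes Z_h$ of $\mu-1$ distinct nodes. Then $S$ has codimension $\delta g_0$.

Suppose that $z_i$ is the next vector to be inserted. Choose a non-zero functional $(\omega_1,\ldots,\omega_c)$ on $\F^c\otimes Z$ that annihilates $S$, and an index $a$ with $\omega_a\ne0$. Since $z_i$ generates, there are projections $\pi_1,\ldots,\pi_l$ with $l<\nu$ and $\omega_a(\pi_1\cdots\pi_lz_i)\ne0$.

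If $l\ge1$, let $\pi_1$ project onto $Z_{h_1}$ along $Z_{h_2},\ldots,Z_{h_\mu}$. Add a new coordinate $c+1$, together with the slots
\[
(e_{c+1}-e_a)\otimes Z_{h_1},\quad e_{c+1}\otimes Z_{h_2},\quad\ldots,\quad e_{c+1}\otimes Z_{h_\mu}.
\]
Their sum is $\{e_{c+1}\otimes z-e_a\otimes\pi_1z:z\in Z\}$. So $S$ remains a direct sum of the same codimension, and the functional extends by $\omega_{c+1}=\omega_a\pi_1$.

Repeat this with $\pi_2,\ldots,\pi_l$, each time linking the new coordinate to the previous one. We reach a coordinate $a'$ with $\omega_{a'}=\omega_a\pi_1\cdots\pi_l$. Then $e_{a'}\otimes z_i\notin S$, and adding this vector lowers the codimension by one.

After all insertions, $S=\F^c\otimes Z$ with $c\le\delta+\delta g_0(\nu-1)\le q$. Node $h$ has used some number $x_h\le c\le x$ of slots, and $\sum_hx_h=\mu c-\delta$. Hence
\[
0\le x-x_h\le p-c,\qquad \sum_h(x-x_h)=\mu(p-c).
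\]
Write the list $c+1,\ldots,p$ out $\mu$ times in succession, and cut it into consecutive segments of lengths $x-x_h$. Give node $h$ the slots $e_a\otimes Z_h$ for $a$ in its segment. Each remaining coordinate goes to $\mu$ distinct nodes, which completes the direct sum.
\end{IEEEproof}

The generating vectors will be supplied by the following lemma, proved in Appendix~\ref{app:gen}.

\begin{lem}[Generation]\label{lem:gen}
Let $a,u\ge1$ and $\mu=a+u$. On a set $A$ of $\mu+2$ nodes, take a block $(P,L_h)$ of shape $(a,\mu,1)$ and vectors $\psi_h=(1,\xi_h,\ldots,\xi_h^{a-1})$. Consider the $\mu$-MDS configuration
\[
Z^0=\F^a\otimes\Gamma^u(P),\qquad Z^0_h=\psi_h\otimes\Gamma^u(L_h).
\]
For generic $\xi_h$ and $L_h$, every vector $\psi_h\otimes y_B^u$ with $h\in B\subseteq A$ and $|B|=a$ generates it.
\end{lem}

\section{The Code Construction}\label{sec:code}

The code is built in three steps. We take a direct sum of many chains, shorten it at some virtual nodes, and delete a generic family of scalar codes so that exactly $\alpha$ symbols per node remain.

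Put $\mu=2k-2$ and $u=k-1$, and fix the constants
\begin{equation}\label{eq:const}
\nu=(k-1)\binom{2k-2}{k-1},\qquad \kappa=n\nu^2,\qquad \eta=\frac1{16nk\kappa},\qquad \Lambda=\frac{8n}{\eta}.
\end{equation}
In addition to the $n$ real nodes, we use a set $V$ of $k-1$ \emph{virtual} nodes.

The \emph{level} of an integer $s\ge2$ is $j(s)=\lceil\mu/s\rceil$. The set $J$ of all levels lies in $\{1,\ldots,k-1\}$ and contains both endpoints. Let $\bar m_1=\Lambda$. For $j\in J\setminus\{1\}$, let $\bar m_j$ be the least common multiple of the integers of level $j$.

A \emph{component of type $i\in J$} is a chain from $1$ to $k$ made of the following blocks:
\begin{itemize}
\item for each $j\in J$, a block of shape $(j,j+1,m_j)$, where $m_i=\Lambda\bar m_i$ and $m_j=\bar m_j$ for $j\ne i$;
\item one block of multiplicity $1$ across each remaining gap.
\end{itemize}
All components are followed by one common \emph{last block} $(\hat P,\hat L_h)$ of shape $(k,2k-1,1)$. Including this block, a component of any type has node dimension $\alpha_0=A_k\Lambda^2$, where $A_k$ depends only on $k$. Appendix~\ref{app:size} proves the following.

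\begin{lem}\label{lem:size}
$A_k=2^{O(k)}$.
\end{lem}

Since $\Lambda=128k\nu^2n^3$, there is an absolute constant $C$ with $\Lambda\alpha_0^2=A_k^2\Lambda^5\le C^kn^{15}$. From now on we assume $\alpha\ge\Lambda\alpha_0^2$. Put
\[
T=\left\lceil\frac{\alpha}{(1-\eta)\alpha_0}\right\rceil,\qquad \rho=T\alpha_0-\alpha .
\]
Then
\begin{equation}\label{eq:T}
T\ge\Lambda\alpha_0,\qquad \eta T\ge 8n,\qquad \eta T\alpha_0\le\rho\le2\eta T\alpha_0 .
\end{equation}

Take $T$ components, divided as evenly as possible among the types. Let $(M^-,W_h^-)$ be the direct sum of their configurations, which is $k$-MDS. By Lemma~\ref{lem:block},
\[
M=M^-\otimes\Gamma^u(\hat P),\qquad W_h=W_h^-\otimes\Gamma^u(\hat L_h)
\]
is $(2k-1)$-MDS, with $\dim W_h=T\alpha_0$.

For each real node $h$, the map $W_h^-\to M^-/W_V^-$ is an isomorphism. This quotient has dimension at least $T\alpha_0/\nu\ge\rho$. Choose a $\rho$-dimensional subspace $E$ of it. Let $\tilde E\subseteq M^-$ be the preimage of $E$, and let $E_h=\tilde E\cap W_h^-$. Define
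\[
U=W_V+\tilde E\otimes\Gamma^u(\hat L(V)).
\]
The code is the configuration $M/U$, with the images of the $W_h$ for the real nodes $h$. Its parameters are the blocks and the subspace $E$, and they range over an irreducible variety.

Theorem~\ref{thm:main} is the conjunction of the two theorems below.

\begin{thm}[Exact-Regeneration]\label{thm:regen}
For generic parameters, the code attains every admissible download vector for every failed node.
\end{thm}

The proof occupies Section~\ref{sec:regen}.

\begin{thm}[Data-Reconstruction]\label{thm:recon}
For all parameters, the code is an $(n,k,\alpha)$ MDS code.
\end{thm}
\begin{IEEEproof}
The space $\hat L(V)$ is two-dimensional, so $\dim\Gamma^u(\hat L(V))=k$. Also $W_V^-\otimes\Gamma^u(\hat L(V))\subseteq W_V$. Hence $\dim U/W_V\le k\rho$, and $\dim M/U\ge k\alpha$.

For a real node $h$, the intersection $W_h\cap U$ contains $E_h\otimes y_{V\cup\{h\}}^u$, which has dimension $\rho$. So the image of $W_h$ has dimension at most $\alpha$. Any $k$ real nodes, together with $V$, span $M$. Their images therefore span $M/U$, and all these inequalities are equalities.
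\end{IEEEproof}

\subsection*{An Example of a Component}

Let $k=3$. Then $\mu=4$, $J=\{1,2\}$ and $\bar m_2=6$. A component of type $2$, followed by the last block, has blocks of shapes $(1,2,\Lambda)$, $(2,3,6\Lambda)$ and $(3,5,1)$. Thus $\alpha_0=72\Lambda^2$.

To regenerate node $f$ of this component from $d=5$ helpers, we use the block $(P,L_h)$ at level $j(3)=2$. Choose a subspace $N$ of dimension $14\Lambda$ with $L_f\subseteq N\subseteq P$. The first block and the restriction of the last block at $f$ form a $4$-MDS configuration $(Z,Z_h)$ with $\dim Z_h=3\Lambda$.

Helper $h$ sends its data on $(L_h\cap N)\otimes Z_h$, which has dimension $8\Lambda\cdot3\Lambda=\alpha_0/3$. There are five helpers and two virtual nodes, and $7\cdot8\Lambda=4\cdot14\Lambda$. By Lemma~\ref{lem:fill} with $\delta=0$, these seven subspaces generically span $N\otimes Z$, which contains the subspace of the failed node.

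\section{Exact-Regeneration of a Failed Node}\label{sec:regen}

If $n=k+1$, Theorem~\ref{thm:regen} follows from Theorem~\ref{thm:recon}, so assume $n\ge k+2$. Fix a failed node $f$ and an admissible vector $\underline\beta$.

\subsection{Splitting a Download Vector into Rounds}\label{sec:rounds}

Order the survivors $h_1,h_2,\ldots$ so that $\beta_{h_1}\ge\beta_{h_2}\ge\cdots$. After lowering some entries, we may assume that
\[
\beta_{h_1}=\cdots=\beta_{h_k},\qquad\sum_{i\ge k}\beta_{h_i}=\alpha .
\]
There are only finitely many such pairs $(f,\underline\beta)$. It is therefore enough to show that each one is attained generically.

Let $H_s=\{h_1,\ldots,h_{k-1+s}\}$ for $1\le s\le n-k$. A \emph{round of width $s$} is the download of one symbol from each node of $H_s$. The vector $\underline\beta$ consists of $\ell_s=\beta_{h_{k-1+s}}-\beta_{h_{k+s}}$ rounds of each width $s$, where $\beta_{h_n}=0$. Moreover,
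\begin{equation}\label{eq:rounds}
\sum_ss\,\ell_s=\alpha .
\end{equation}

We may assume that $\ell_1\le1$. Indeed, suppose that a code attains the vector in which two rounds of width $1$ are replaced by one round of width $2$. In that scheme, omit one symbol of $h_{k+1}$. At most one dimension of the failed node is lost. By Theorem~\ref{thm:recon}, it is recovered with one further symbol from each of the $k$ nodes of $H_1$. This attains $\underline\beta$.

\subsection{Regeneration within One Component}\label{sec:one}

Fix a component $c$ and a width $s\ge2$. Let $j=j(s)$, and let $(P,L_h)$ be the block of the component at level $j$, of multiplicity $m$.

Omit this block and restrict all later blocks at $f$. What remains of the component is a chain from $1$ to $k-1$, with configuration $(Z^-,Z_h^-)$. Together with the restricted last block, it gives the $\mu$-MDS configuration
\[
Z=Z^-\otimes\Gamma^u(\hat L_f),\qquad Z_h=Z_h^-\otimes\Gamma^u(\hat L_h\cap\hat L_f)\qquad(h\ne f).
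\]
Up to the order of the tensor factors, $P\otimes Z$ is a subspace of $M$. We have $L_h\otimes Z_h\subseteq W_h$, and the part of $W_f$ in this component lies in $L_f\otimes Z$.

Restricting a block of shape $(a,b,\cdot)$ multiplies its node dimension by $(a-1)/(b-1)$. Over the later blocks these factors multiply to $j/\mu$, and $\dim L_h=jm$. Hence
\[
g:=\dim Z_h=\frac{\alpha_0}{\mu m}.
\]

A \emph{task} for the component is a triple $(s,b,s')$, where $b=xg$ for an integer $x$. It uses $b$ rounds of width $s$ and, if $s'>0$, one extra round of width $s'$. Its \emph{deficit} is
\[
\Delta=\alpha_0-sb=g\delta,\qquad\text{where }\delta=\mu m-sx .
\]
The task is \emph{feasible} if
\begin{equation}\label{eq:feas}
0\le\Delta\le\alpha_0/\kappa,\qquad 0\le s'\le\min(\delta,n-k).
\end{equation}

For a feasible task, $\delta\le\mu m/\kappa\le m$. Since $s(j-1)+1\le\mu\le sj$, it follows that $(j-1)m\le x\le jm$, with $x<jm$ if $\delta>0$. So we can choose a subspace $N$ with
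\[
L_f\subseteq N\subseteq P,\qquad\dim N=x+m,
\]
and $N\neq P$ if $s'>0$. Each helper $h\in H_s$ sends its data on $(L_h\cap N)\otimes Z_h$, which has dimension $xg=b$.

For the extra round, let $V'$ be $V$ with one node $v_0$ removed. Choose a non-zero $\varepsilon\in Z^-/Z^-_{V'}$. For each $h\notin V'\cup\{f\}$, let $w_h\in Z_h^-$ be the unique lift of $\varepsilon$, and put
\[
z_h=w_h\otimes y_{V'\cup\{h,f\}}^u\in Z_h .
\]
Modulo $Z_{V'}$, these vectors lie in the image of $\varepsilon\otimes\Gamma^u(\hat L(V'\cup\{f\}))$, which has dimension at most $k$. One of them is $z_{v_0}\in Z_V$. Since $Z$ is $\mu$-MDS, the space
\[
Z'=Z_V+\sum_h\langle z_h\rangle
\]
has dimension $\dim Z_V+k-1$, and it is spanned by $Z_V$ and any $k-1$ of the $z_h$ with $h$ real.

Choose $t\in P\setminus N$, and for each $h\in H_{s'}$ choose $t_h\in L_h$ with $t_h\equiv t\pmod N$. In the extra round, helper $h$ sends its data on $t_h\otimes z_h$.

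We call $N,\varepsilon,t$ and the $t_h$ the \emph{auxiliary data}. Define
\begin{align*}
\mathcal R_c&=\sum_{h\in H_s}(L_h\cap N)\otimes Z_h+\sum_{v\in V}L_v\otimes Z_v+\sum_{h\in H_{s'}}\langle t_h\otimes z_h\rangle,\\
\mathcal A_c&=N\otimes Z+P\otimes Z_V+t\otimes Z',
\end{align*}
omitting the last term of each when $s'=0$. The message is known on $\mathcal R_c$ after the download, because it vanishes at the virtual nodes. We have $\mathcal R_c\subseteq\mathcal A_c$, and $\dim\mathcal A_c$ does not depend on any of the choices. Write $y=y_{V\cup\{f\}}$.

\begin{prop}\label{prop:one}
Fix a feasible task and a generic last block. One can choose the blocks of the component, the auxiliary data, and a subspace $E_f^c$ of the part of $W_f^-$ in this component, such that
\[
\dim E_f^c=\Delta-s'\qquad\text{and}\qquad\mathcal R_c+E_f^c\otimes y^u=\mathcal A_c .
\]
\end{prop}
\begin{IEEEproof}
\emph{Step 1: splitting $Z$ into small pieces.} Choose distinct $\xi_h\in\F$ for all nodes. For every block of the component other than the one at level $j$, of shape $(a,a',m')$ say, take the space $\F^{m'}\otimes\F[X]_{\le a}$ and the subspaces
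\[
\F^{m'}\otimes(X-\xi_h)\F[X]_{\le a-1}.
\]
These are in general position.

In each such block, restricted or not, the subspace of node $h$ is the image of a fixed space under multiplication by $X-\xi_h$. Hence $Z_h^-$ is the image of a linear map $\Phi(\xi_h):\F^r\to Z^-$, where $r=\dim Z_h^-$. The map $\Phi$ is a polynomial of degree at most $\sum(a'-a)=k-2$.

Since the $Z_h^-$ span $Z^-$, which has dimension $(k-1)r$, the coefficients of $\Phi$ identify $Z^-$ with $\F^{k-1}\otimes\F^r$. Under this identification,
\[
Z_h^-=\psi_h\otimes\F^r,\qquad\psi_h=(1,\xi_h,\ldots,\xi_h^{k-2}).
\]
Evaluating $\Phi$ at $\xi_f$ also shows that $L_f\otimes\psi_f\otimes\F^r\subseteq W_f^-$.

Thus $Z$ is a direct sum of $r$ copies, which we call \emph{pieces}, of the configuration $Z^0$ of Lemma~\ref{lem:gen} with $a=u=k-1$. Here $\dim Z^0=\nu$. Put $g_0=\nu/\mu$, so that $g=rg_0$. Choose $\varepsilon$ in the first piece. Then $z_h$ is a non-zero multiple of $\psi_h\otimes y^u_{V'\cup\{h,f\}}$ in that piece.

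\emph{Step 2: generating vectors.} Let $A=V\cup H_2$, a set of $\mu+2$ nodes. We claim that, for generic $\xi_h$ and a generic last block, the vector $\zeta=\psi_f\otimes y^u$ and all $z_h$ with $h$ real generate $Z^0$ under the projections attached to $A$.

Generation is an open condition on the vector and the parameters of $A$. For $h\in A$, Lemma~\ref{lem:gen} applies to $z_h$ directly. For $h\notin A$, it applies once $h$ is given the parameters of a real node of $A$. It applies to $\zeta$ once we set $\xi_f=\xi_{v_0}$. Each open condition is thus non-empty, which proves the claim.

\emph{Step 3: filling one piece.} Write $P=N\oplus N'$, with $t\in N'$ if $s'>0$. Identify $N$ with $\F^p$, where $p=x+m$, so that the first $m$ coordinate vectors lie in $L_f$. For $h\ne f$, describe $L_h$ as the span of $x$ vectors of $N$, which span a subspace $G_h$, and of the graph $\{v+B_hv:v\in N'\}$ of a linear map $B_h:N'\to N$. Put $t_h=t+B_ht$. We regard these vectors and maps as free variables, and write $G_h$ for $L_h\cap N$ in $\mathcal R_c$.

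Apply Lemma~\ref{lem:fill} to $Z^0$ with $H=H_s\cup V$. Then $|H|=\mu+s$ and $|H|x=\mu p-\delta$. By \eqref{eq:feas},
\[
q=\frac{\delta\nu^2}{\mu}\le\frac mn\le\frac{\mu m-\delta}{s}=x .
\]
Also $q\le m=p-x$, so the hypotheses hold.

For the first piece, take as generating vectors the $s'$ vectors $z_h$ with $h\in H_{s'}\setminus\{h_1,\ldots,h_{k-1}\}$, together with $\delta g_0-s'$ copies of $\zeta$. For every other piece, take $\delta g_0$ copies of $\zeta$. The lemma returns subspaces $G_h$ and vectors $v_i\in L_f$.

For each $v_i$ paired with $\zeta$, put the vector $v_i\otimes\psi_f$, in the piece concerned, into $E_f^c$. These vectors are independent. Over all pieces their number is $rg_0\delta-s'=\Delta-s'$.

Now set $B_h=0$ for $h\in V\cup\{h_1,\ldots,h_{k-1}\}$. In the first piece, for each remaining $h\in H_{s'}$, let $B_ht$ be the vector $v_i$ paired with $z_h$. The virtual nodes then supply $N'\otimes Z^0_V$. In the first piece, they and $h_1,\ldots,h_{k-1}$ supply all of $t\otimes Z'$ in that piece, so each remaining $t_h\otimes z_h$ yields $v_i\otimes z_h$. By Lemma~\ref{lem:fill}, we also obtain all of $N\otimes Z^0$. So the required equality holds within the piece.

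\emph{Step 4: all pieces together.} Keep $E_f^c$ fixed. For each piece, the required equality is an open condition on the free variables, and Step 3 shows that it is non-empty. General position of the $L_h$ is also a non-empty open condition. A point that meets all these conditions proves the proposition.
\end{IEEEproof}

\subsection{Distributing the Rounds among the Components}

\begin{lem}\label{lem:plan}
If \eqref{eq:rounds} holds and $\ell_1\le1$, the $T$ components can be given feasible tasks that together use exactly $\ell_s$ rounds of each width $s$.
\end{lem}
\begin{IEEEproof}
Let $\gamma=\alpha_0/(\mu\Lambda)$. This is a multiple of $g$ whenever the multiplicity $m$ in use is a multiple of $\Lambda$. That is the case at level $1$ in every component, and at level $i$ in a component of type $i$. Put $\theta=n\gamma$. By \eqref{eq:const},
\[
\theta\le\frac{\eta\alpha_0}{8}\le\frac{\alpha_0}{128\kappa}.
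\]

Define $b_s=\alpha_0/s$ for $2\le s<\mu$, and $b_s=\gamma\lfloor\alpha_0/(s\gamma)\rfloor$ for $s\ge\mu$. In the first case $s$ divides $m_{j(s)}$, and in the second case $j(s)=1$. So the \emph{standard task} $(s,b_s,0)$ is feasible for every component, and its deficit lies in $[0,\theta]$.

Choose a width $\sigma\ge2$ with $\sigma\ell_\sigma\ge\alpha/n$. Reserve
\[
\tau=\left\lfloor\frac{T}{2nk}\right\rfloor\ge\frac T{4nk}
\]
components of type $j(\sigma)$, and call them \emph{hosts}. There are enough of this type because $|J|<k$.

For each $s\ge2$ other than $\sigma$, give the standard task of width $s$ to $T_s=\lfloor\ell_s/b_s\rfloor$ components that are not hosts. This is possible because
\[
\sum_sT_s\le\frac{(1-1/n)\alpha}{\alpha_0-\theta}\le\frac{1-1/n}{1-\eta}\,T\le\Bigl(1-\frac1{2n}\Bigr)T\le T-\tau .
\]
Give the standard task of width $\sigma$ to all other components that are not hosts.

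Let $\ell$ be $\ell_\sigma$ minus the number of rounds of width $\sigma$ used so far. We will see that $\ell>0$. By \eqref{eq:rounds}, the quantity $\tau\alpha_0-\sigma\ell$ equals $\rho$, minus the deficits of the standard tasks, plus the total width of the unused rounds of widths other than $\sigma$. The deficits sum to at most $T\theta$. The unused rounds of each width have total width at most $\alpha_0$. Hence \eqref{eq:T} gives
\[
\tfrac78\eta T\alpha_0\le\rho-T\theta\le\tau\alpha_0-\sigma\ell\le\rho+n\alpha_0\le3\eta T\alpha_0 .
\]
Dividing by $\tau$, we obtain
\begin{equation}\label{eq:host}
\frac{7\alpha_0}{64\kappa}\le\alpha_0-\frac{\sigma\ell}{\tau}\le\frac{3\alpha_0}{4\kappa}.
\end{equation}
In particular $\ell>0$.

Share $\gamma\lfloor\ell/\gamma\rfloor$ rounds of width $\sigma$ among the hosts, in multiples of $\gamma$ and as evenly as possible. Each host receives a number $b$ with $|b-\ell/\tau|\le\gamma$. By \eqref{eq:host}, its deficit lies in $[\theta,\alpha_0/\kappa]$. Since $\theta\ge ng$, each host has $\delta\ge n$, and so can take one extra round of any width.

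At most $\alpha_0$ rounds of each width are still unused, so at most $n\alpha_0$ remain in all. By \eqref{eq:T}, $\tau\ge\Lambda\alpha_0/(4nk)\ge n\alpha_0$. Give these rounds to distinct hosts as their extra rounds.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:regen}}

Assign tasks as in Lemma~\ref{lem:plan}. The resulting scheme downloads at most $\beta_h$ symbols from each node $h$. Consider the condition
\begin{equation}\label{eq:span}
\sum_c\mathcal R_c+E_f\otimes y^u=\bigoplus_c\mathcal A_c .
\end{equation}
The right side contains $W_f$, and $E_f\otimes y^u\subseteq W_f\cap U$. So \eqref{eq:span} implies that $W_f$ lies in the span of $U$ and the downloaded subspaces. This means that $f$ is regenerated.

The choices of blocks, of $E$, and of all auxiliary data form an irreducible variety $\Omega$. Indeed, $\Omega$ is obtained from the parameter space of the code by a tower of bundles with irreducible fibres. At every point of $\Omega$, the left side of \eqref{eq:span} is contained in the right side, whose dimension is constant. Hence \eqref{eq:span} is an open condition on $\Omega$.

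This condition is non-empty. Take a generic last block, and apply Proposition~\ref{prop:one} to each component. By \eqref{eq:rounds},
\[
\sum_c\dim E_f^c=\sum_c(\alpha_0-s_cb_c-s'_c)=T\alpha_0-\alpha=\rho .
\]
So we may choose $E$ with $E_f=\bigoplus_cE_f^c$, and then \eqref{eq:span} holds.

The variety $\Omega$ maps onto the parameter space of the code. The image of a non-empty open subset of $\Omega$ therefore contains a non-empty open set. Thus $(f,\underline\beta)$ is attained generically, and Theorem~\ref{thm:regen} follows by Section~\ref{sec:rounds}. \hfill$\blacksquare$

\section{Analysis of the Codes}\label{sec:analysis}

\subsection{Repair Bandwidth and Sub-Packetization}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:main}]
1) Let $s=d-k+1$. By \eqref{eq:cut}, the $s$ smallest of the $d$ downloads sum to at least $\alpha$. Each of the other $k-1$ is therefore at least $\lceil\alpha/s\rceil$. Conversely, split $\alpha$ as evenly as possible among $s$ helpers, and let the others send $\lceil\alpha/s\rceil$ symbols each. This vector is admissible.

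2) Apply Theorem~\ref{thm:main} to the least multiple of $L(D)$ that is at least $C^kn^{15}$.

3) We use the bounds $\lcm(1,\ldots,r)\ge2^r$ for $r\ge7$ \cite{Nair} and $\lcm(1,\ldots,r)\le3^r$ for all $r$ \cite{Hanson}. If $C'$ is large and $n\ge C'k$, then $2^{n-k}\ge C^kn^{15}$, and part 2 applies. If $2\le n-k\le(k-1)/8$, then $3^{n-k}<(4/3)^{(k-1)/2}$, and equality is excluded by \eqref{eq:AG}.
\end{IEEEproof}

\subsection{Sharpness and Limitations}

For even $\alpha$ and $n\ge k+2$, a code as in Theorem~\ref{thm:main} is MSR for $d=k+1$. By \eqref{eq:AG}, the factor $C^k$ cannot be replaced by a subexponential function of $k$. Likewise, part 3 of Corollary~\ref{cor:main} shows that the threshold on $n-k$ has the correct order.

We do not know whether the dependence on $n$ can be removed from the hypothesis of Theorem~\ref{thm:main}. The theorem says nothing about smaller $\alpha$. In that range it does not replace the explicit product-matrix codes, which also work over small fields.

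\section{Conclusions}\label{sec:concl}

For every $\alpha\ge C^kn^{15}$, a single MDS code attains every integer point of the cut-set region under exact-regeneration. This determines the least sub-packetization for any set of repair degrees up to an additive term $C^kn^{15}$, and exactly when the divisibility bound exceeds that term. It remains open to find explicit codes with this property over small fields, and to determine the least rate at which $\lcm(1,\ldots,n-k)$ symbols per node cease to suffice for all repair degrees.

\appendices

\section{Proof of the Generation Lemma}\label{app:gen}

We drop the superscript from $Z^0$. Let $S$ be the smallest subspace that contains the given vector and is invariant under all projections. Put $S_h=S\cap Z_h$. Then $S$ is the direct sum of any $\mu$ of the $S_h$, so each $S_h$ has dimension $(\dim S)/\mu$. By applying a projection, we also see that
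\begin{equation}\label{eq:lift}
Z_h\cap(S+Z_B)\subseteq S\qquad\text{whenever } |B|<\mu\text{ and }h\notin B .
\end{equation}

For an $(a-1)$-subset $Q\subseteq A$ and $h\in A\setminus Q$, put $z_{h,Q}=\psi_h\otimes y_{Q\cup\{h\}}^u$. Call $Q$ \emph{good} if $z_{h,Q}\in S$ for all such $h$. For fixed $h$, the vectors $z_{h,Q}$ span $Z_h$, by the interpolation argument of Lemma~\ref{lem:block}. So it suffices to prove that every $Q$ is good.

\emph{Step 1: if $z_{h,Q}\in S$ for one $h$, then $Q$ is good.} The space $L(Q)$ is two-dimensional, and $\langle\psi_v:v\in Q\rangle\otimes\Gamma^u(L(Q))\subseteq Z_Q$. Modulo $Z_Q$, the vectors $z_{h,Q}$ thus behave as non-zero multiples of the $u$-th powers of distinct points of a projective line.

Hence $z_{h,Q}$ is, modulo $Z_Q$, a combination of any $u+1$ of the others, with all coefficients non-zero. These $u+1$ nodes and $Q$ form a set of $\mu$ nodes. Projecting onto each of them shows that the other vectors lie in $S$.

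In particular, some $Q$ is good, and the case $a=1$ is proved.

\emph{Step 2: the case $a=2$.} Here $Q$ is a single node, $|A|=u+4$ and $\dim Z_h=u+1$. Let $v$ be good.

The $u+3$ vectors $z_{h,v}$ are independent for generic $\xi_h$. To see this, specialize $u+1$ of the $\xi_h$ to $0$ and the other two to $1$. Therefore $\dim S>u+2=\mu$, and so $\dim S_v\ge2$.

Choose three further nodes $1,2,3$, and let $A_0$ be the set of the remaining $u$ nodes. Define an operator on $Z_v$ as follows. First project onto $Z_1$ along $Z_{A_0\cup\{2\}}$, and then project onto $Z_v$ along $Z_{A_0\cup\{3\}}$. This operator preserves $S_v$.

Fix $i\in A_0$. Modulo $Z_{A_0}$, the four vectors $z_{h,i}$, $h\in\{v,1,2,3\}$, span a plane, namely
\[
(\F^2/\langle\psi_i\rangle)\otimes\Bigl(\Gamma^u(L_i)\big/\langle y^u_{\{i,i'\}}:i'\in A_0\setminus\{i\}\rangle\Bigr).
\]
Contract with the product of $u-1$ linear forms on $L_i$, one vanishing at each $y_{\{i,i'\}}$. This identifies the plane with $L_i$, and each $z_{h,i}$ with a non-zero multiple of $y_{\{h,i\}}$. It follows that $z_{v,i}$ is an eigenvector of the operator, with eigenvalue
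\[
\chi_i=\frac{[v,2]\,[1,3]}{[1,2]\,[v,3]},
\]
where $[h,h']$ is the determinant of $y_{\{h,i\}}$ and $y_{\{h',i\}}$ in $L_i$.

This cross-ratio is a non-constant function of $L_i$. It is non-zero in general position, and it vanishes when $L_i$ passes through $L_v\cap L_2$ and is otherwise generic. Since the $L_i$ vary independently, the $\chi_i$ are generically distinct.

The $u$ eigenvectors $z_{v,i}$ span a hyperplane of $Z_v$. The space $S_v$ meets this hyperplane in a non-zero invariant subspace, and so it contains some $z_{v,i}$.

We have shown that, for generic parameters, there is some $i\ne v$ such that $z_{v,i}$ lies in the invariant subspace generated by all the $z_{h,v}$. For each $i$, the parameters with this property form a constructible set. One of these finitely many sets must contain a non-empty open set. By permuting the nodes, the property holds generically for every pair $v\ne i$. With Step 1, every node is good.

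\emph{Step 3: the case $a>2$.} Fix a set $Q_0$ of $a-2$ nodes. On the remaining $u+4$ nodes, consider the configuration
\[
\bigl(\F^a/\langle\psi_v:v\in Q_0\rangle\bigr)\otimes\Gamma^u(L(Q_0)),
\]
in which node $h$ has the subspace $\psi_h\otimes\Gamma^u(L_h\cap L(Q_0))$. The image of $\psi_h$ is proportional to $(1,\xi_h)$ in a suitable basis. So this is a generic instance of Step 2.

Its natural map to $Z/Z_{Q_0}$ sends node subspaces injectively into node subspaces, and hence commutes with the projections. By Step 2 and \eqref{eq:lift}, if $Q_0\cup\{v\}$ is good, then so is $Q_0\cup\{i\}$ for every $i\in A\setminus Q_0$. Any $(a-1)$-set can be reached from any other by such exchanges. Hence all of them are good, and $S=Z$. \hfill$\blacksquare$

\section{The Size of a Component}\label{app:size}

We prove Lemma~\ref{lem:size}. Taking the product over all blocks of a component, including the last, we have
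\[
A_k=\frac{\mu!}{\prod(b-a)!}\ \prod_{j\in J\setminus\{1\}}\bar m_j .
\]

\emph{The multinomial coefficient.} A block of shape $(a,b,\cdot)$ corresponds to the class $\{a,\ldots,b-1\}$, and these classes partition $\{1,\ldots,\mu\}$. For $j\in J$, let $\sigma$ be the least integer $s\geq2$ of level $j$. Give the label $\sigma$ to the class $\{j\}$, and also to the class that follows it if that class belongs to a gap or to the last block.

Every $t$ in a class with label $\sigma$ satisfies $\sigma\le2\mu/t$. For $t=j=1$, we have $\sigma=\mu$. For $t=j\ge2$, we have $\sigma<\mu/(j-1)$. For the following class, either $\sigma=2$, or $t$ is less than the next level $\lceil\mu/(\sigma-1)\rceil$ and so $t<\mu/(\sigma-1)$.

Give a class with label $\sigma$ the weight $1/(2\sigma^2)$. Each label is used at most twice, so the weights sum to less than $1$. By the multinomial theorem,
\[
\frac{\mu!}{\prod(b-a)!}\le\prod_{t=1}^{\mu}2\Bigl(\frac{2\mu}t\Bigr)^2\le(8e^2)^\mu .
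\]

\emph{The multiplicities.} All integers of level at least $2$ are less than $\mu$. A power $q\le\mu$ of a prime $r$ contributes one factor $r$ to $\bar m_j$ exactly when some multiple of $q$ has level $j$. The levels $\lceil(\mu/q)/i\rceil$, $1\le i\le\mu/q$, take at most $3\sqrt{\mu/q}$ distinct values, as one sees by treating $i\le\sqrt{\mu/q}$ and $i>\sqrt{\mu/q}$ separately. Hence
\[
\sum_{j\in J\setminus\{1\}}\log\bar m_j\le3\sqrt\mu\sum_{q=r^i\le\mu}\frac{\log r}{\sqrt q}=O(\mu),
\]
by partial summation from Chebyshev's bound $\sum_{r^i\le X}\log r=O(X)$. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{Dimakis} A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{PatraBarg} A.~Patra and A.~Barg, ``Generalized regenerating codes and node repair on graphs,'' arXiv:2405.11714.
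\bibitem{RSK} K.~V. Rashmi, N.~B. Shah, and P.~V. Kumar, ``Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{SRKR} N.~B. Shah, K.~V. Rashmi, P.~V. Kumar, and K.~Ramchandran, ``Interference alignment in regenerating codes for distributed storage: Necessity and code constructions,'' arXiv:1005.1634.
\bibitem{LWHY} G.~Li, N.~Wang, S.~Hu, and M.~Ye, ``MSR codes with linear field size and smallest sub-packetization for any number of helper nodes,'' arXiv:2303.10467.
\bibitem{DW} I.~Duursma and H.-P. Wang, ``Multilinear algebra for minimum storage regenerating codes,'' arXiv:2006.16998.
\bibitem{WangEtAl} K.~Wang, W.~Ma, Z.~Li, Y.~Zhang, X.~Li, and G.~Luo, ``MSR codes with polynomial subpacketization via symmetric algebra and multivariate interpolation,'' arXiv:2611.37207.
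\bibitem{AG} O.~Alrabiah and V.~Guruswami, ``An exponential lower bound on the sub-packetization of minimum storage regenerating codes,'' arXiv:1901.05112.
\bibitem{Cadambe} V.~R. Cadambe, S.~A. Jafar, H.~Maleki, K.~Ramchandran, and C.~Suh, ``Asymptotic interference alignment for optimal repair of MDS codes in distributed storage,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{YeBarg} M.~Ye and A.~Barg, ``Explicit constructions of high-rate MDS array codes with optimal repair bandwidth,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
\bibitem{LLT} Y.~Liu, J.~Li, and X.~Tang, ``Optimal repair/access MDS array codes with multiple repair degrees,'' arXiv:2205.13446.
\bibitem{MMK} K.~Mahdaviani, S.~Mohajer, and A.~Khisti, ``Product matrix MSR codes with bandwidth adaptive exact repair,'' arXiv:1708.03402.
\bibitem{Flex} N.~B. Shah, K.~V. Rashmi, and P.~V. Kumar, ``A flexible class of regenerating codes for distributed storage,'' in \emph{Proc. IEEE ISIT}, 2010.
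\bibitem{IQS} G.~Ivanyos, Y.~Qiao, and K.~V. Subrahmanyam, ``Non-commutative Edmonds' problem and matrix semi-invariants,'' \emph{Comput. Complexity}, vol.~26, 2017.
\bibitem{Nair} M.~Nair, ``On Chebyshev-type inequalities for primes,'' \emph{Amer. Math. Monthly}, vol.~89, 1982.
\bibitem{Hanson} D.~Hanson, ``On the product of the primes,'' \emph{Canad. Math. Bull.}, vol.~15, 1972.
\end{thebibliography}

\end{document}
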